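\documentclass[11pt]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[The generalized Newton identity by telescoping]{A telescoping proof of the generalized Newton identity and Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Newton identity of Cai and Jing is proved by one telescoping sum, without induction or generating functions. The proof yields all the coefficients explicitly. The same sum, taken with weights, gives the triangularity and the eigenvalues of the vertex operator for Macdonald functions.
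\end{abstract}
\maketitle

\section{Introduction}

Newton's identity relates the power sums $p_i$ to the one-row Schur functions $s_n$ by
\begin{equation}\label{E:Newton}
\sum_{i\geq1}p_is_{n-i}=ns_n.
\end{equation}
Cai and Jing \cite{CJ2} extended it from one row to an arbitrary partition $\la=(\la_1,\dots,\la_s)$. They showed that the sum
$$\sum_{i_1,\dots,i_s\geq1}p_{i_1+\cdots+i_s}s_{\la_1-i_1}\cdots s_{\la_s-i_s}$$
involves only those products $s_{\mu_1}s_{\mu_2}\cdots$ for which $\mu$ dominates $\la$, and they found the leading coefficient. Their theorem holds for any two sequences in a commutative algebra that satisfy a relation of the shape (\ref{E:Newton}). The two-row case had been used in \cite{CJ1} for Jack functions. The general case gives a construction of Macdonald functions \cite{M} directly in infinitely many variables.

The proof in \cite{CJ2} first establishes two recurrences for the sum. It then runs an induction on the last part of $\la$ inside an induction on the length. This is the only published proof of the general statement that we know. Cai, Jing and Zhang \cite{CJZ} later applied the theorem at roots of unity. They also expressed its coefficients as signed sums over the sub-multisets of the parts of $\mu$, but they quote the triangularity from \cite{CJ2}.

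For Macdonald functions there is another known route to triangularity. On a product of generating functions the vertex operator acts as Macdonald's difference operator, whose rational coefficients can be expanded in raising operators; see \cite[Ch.~VI, \S\S3--4]{M} and Shiraishi \cite{S1,S2}. We compare with it in Remark \ref{R:difference}.

In this paper we prove the theorem of Cai and Jing by regrouping the terms of a finite sum. Call the sum $S_0$, and let $S_k$ be obtained by reversing the first $k$ of the inequalities $i_j\geq1$, while keeping $i_1+\cdots+i_s\geq1$. Then $S_s$ is empty. In $S_{k-1}+S_k$ the $k$th inequality has disappeared, so the one-row identity evaluates it. The alternating sum of these evaluations is $S_0$, and each resulting term visibly dominates $\la$.

Reversing inequalities one at a time is not a new device. It is the polar decomposition of Lawrence \cite{L} and Varchenko \cite{V} in the case of a simplex, and weighted forms of it appear in \cite{KSW,AG}. Our contribution is to observe that it reduces the generalized Newton identity to its one-row case. The proofs below use no result from these papers or from \cite{CJ2}.

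Section 2 fixes the notation. Section 3 proves the generalized Newton identity, which is Theorem 3.1 of \cite{CJ2}. Section 4 applies the same argument to the vertex operator and obtains Theorem 4.4 of that paper. (The numbers refer to its arXiv version.)

\section{Partitions and symmetric functions}

Let $\N=\{0,1,2,\dots\}$. For $\al\in\N^s$ put $|\al|=\al_1+\cdots+\al_s$, and let $[\al]$ be the partition obtained by sorting $\al$ into decreasing order. For partitions of equal weight, $\mu\geq\la$ means that $\mu_1+\cdots+\mu_i\geq\la_1+\cdots+\la_i$ for all $i$. We need one fact about this order.

\begin{lemma}\label{L:dominance}
Let $\la$ be a partition of length $s$, and let $\al\in\N^s$ with $|\al|=|\la|$. Suppose that for some $k$ we have $\al_j\geq\la_j$ for $j<k$ and $\al_j\leq\la_j$ for $j>k$. Then $[\al]\geq\la$, with equality only if $\al=\la$.
\end{lemma}

\begin{proof}
For every $i$ we have
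$$[\al]_1+\cdots+[\al]_i\;\geq\;\al_1+\cdots+\al_i\;\geq\;\la_1+\cdots+\la_i.$$
The second inequality follows by comparing the first $i$ entries if $i<k$, and the last $s-i$ entries if $i\geq k$. If $[\al]=\la$, all these inequalities are equalities, so $\al=\la$.
\end{proof}

The remaining notation is needed only for the applications. Let $\ep_1,\ep_2,\dots$ be non-zero elements of a field $K$ of characteristic $0$. We write $\Lambda(\ep)=K[p_1,p_2,\dots]$ for the algebra of symmetric functions with the scalar product
$$\langle p_\la,p_\mu\rangle=\delta_{\la\mu}\prod_{i\geq1}(i\ep_i)^{m_i}m_i!,$$
where $m_i$ is the number of parts of $\la$ equal to $i$. For $n\geq1$ the operator $h_n=n\ep_n\,\partial/\partial p_n$ is adjoint to the operator $h_{-n}$ of multiplication by $p_n$. The generalized complete symmetric functions are defined by
\begin{equation}\label{E:Y}
Y(w)=\sum_{n\geq0}q^\ep_nw^n=\exp\Big(\sum_{n\geq1}\frac{p_nw^n}{n\ep_n}\Big),
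\end{equation}
and $q^\ep_n=0$ for $n<0$. Their products $q^\ep_\la=q^\ep_{\la_1}q^\ep_{\la_2}\cdots$ form a basis of $\Lambda(\ep)$.

\section{The generalized Newton formula}

Let $\mathcal A$ be a commutative algebra over a field $F$, and let $R_n,q_n\in\mathcal A$, with $q_0=1$ and $q_n=0$ for $n<0$. For $\al\in\N^s$ write $q_\al=q_{\al_1}\cdots q_{\al_s}$, so that $q_\al=q_{[\al]}$. Given a partition $\la$ of length $s$ and $1\leq k\leq s$, put
$$C_k=\{\al\in\N^s:\ |\al|=|\la|,\ \ \al_j\geq\la_j\text{ for }j<k,\ \ \al_j<\la_j\text{ for }j>k\}.$$

\begin{theorem}\label{T:Newton}
Suppose that $\sum_{i\geq1}R_iq_{m-i}=c_mq_m$ for all $m\geq1$, where $c_m\in F$, and set $c_0=0$. Then for every partition $\la$ of length $s\geq1$,
\begin{equation}\label{E:main}
\sum_{i_1,\dots,i_s\geq1}R_{i_1+\cdots+i_s}q_{\la_1-i_1}\cdots q_{\la_s-i_s}
=\sum_{k=1}^s(-1)^{k-1}\sum_{\al\in C_k}c_{\al_k}q_\al.
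\end{equation}
Consequently the left side equals $\sum_{\mu\geq\la}c_{\la\mu}q_\mu$, with $c_{\la\mu}\in\sum_i\mathbb Zc_{\mu_i}$ and $c_{\la\la}=(-1)^{s-1}c_{\la_s}$.
\end{theorem}

The last sentence is the theorem of Cai and Jing, and (\ref{E:main}) makes its coefficients explicit. We record the case of symmetric functions before giving the proof.

\begin{corollary}\label{C:Newton}
For a partition $\la$ of length $s\geq1$, we have in $\Lambda(\ep)$
$$\sum_{i_1,\dots,i_s\geq1}\frac{p_{i_1+\cdots+i_s}}{\ep_{i_1+\cdots+i_s}}\,q^\ep_{\la_1-i_1}\cdots q^\ep_{\la_s-i_s}
=\sum_{k=1}^s(-1)^{k-1}\sum_{\al\in C_k}\al_k\,q^\ep_\al.$$
Only products $q^\ep_\mu$ with $\mu\geq\la$ occur, and $q^\ep_\la$ has coefficient $(-1)^{s-1}\la_s$.
\end{corollary}

\begin{proof}
Applying $w\,d/dw$ to (\ref{E:Y}) gives the hypothesis of Theorem \ref{T:Newton} with $R_m=p_m/\ep_m$ and $c_m=m$.
\end{proof}

To prove the theorem, we first restate its hypothesis with $s-1$ extra coordinates. Below, $\al$ and $\be$ range over $\N^s$, so all sums are finite.

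\begin{lemma}\label{L:line}
Assume the hypothesis of Theorem \ref{T:Newton}. If $f:\N^s\to F$ does not depend on the $k$th coordinate, then for every $n\in\N$
$$\sum_{|\be|<n}f(\be)R_{n-|\be|}q_\be=\sum_{|\al|=n}f(\al)c_{\al_k}q_\al.$$
\end{lemma}

\begin{proof}
On both sides fix all coordinates but the $k$th. Their sum is $n-m$ for some $m\geq0$. Apart from a common factor, the left side contributes $\sum_{\be_k<m}R_{m-\be_k}q_{\be_k}$ and the right side contributes $c_mq_m$. These are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Newton}]
Let $n=|\la|$. For $0\leq k\leq s$, let $S_k$ be the sum of $R_{n-|\be|}q_\be$ over all $\be\in\N^s$ such that
$$|\be|<n,\qquad \be_j\geq\la_j\ \text{ for }j\leq k,\qquad \be_j<\la_j\ \text{ for }j>k.$$
Then $S_0$ is the left side of (\ref{E:main}), with $\be_j=\la_j-i_j$. Also $S_s=0$, because its conditions are contradictory.

The sums $S_{k-1}$ and $S_k$ differ only in requiring $\be_k<\la_k$ and $\be_k\geq\la_k$ respectively. So in $S_{k-1}+S_k$ there is no comparison of $\be_k$ with $\la_k$. Lemma \ref{L:line}, with $f$ the indicator function of the other $s-1$ comparisons, gives
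$$S_{k-1}+S_k=\sum_{\al\in C_k}c_{\al_k}q_\al.$$
Now $S_0=(S_0+S_1)-(S_1+S_2)+\cdots+(-1)^{s-1}(S_{s-1}+S_s)$, which is (\ref{E:main}).

Collect the terms of (\ref{E:main}) according to $\mu=[\al]$. Each contributes $\pm c_{\al_k}$, and $\al_k$ is an entry of $\mu$. By Lemma \ref{L:dominance} we have $\mu\geq\la$, with equality only for $\al=\la$. Finally, $\la\in C_k$ exactly when $k=s$, so $c_{\la\la}=(-1)^{s-1}c_{\la_s}$.
\end{proof}

\begin{remark}
For $\la=(m,n)$, the set $C_1$ is given by $\al_2<n$ and $C_2$ by $\al_2\leq n$. Hence the right side of (\ref{E:main}) is
$$\sum_{r=1}^{n}(c_{m+r}-c_{n-r})q_{m+r}q_{n-r}-c_nq_mq_n.$$
This is Lemma 3.5 of \cite{CJ2}, which is proved there by a further induction. For a three-row example take $\la=(2,2,1)$. Then (\ref{E:main}) reads
$$R_5+2R_4q_1+R_3q_1^2=(c_5q_5+c_4q_4q_1)-(c_1q_4q_1+c_2q_3q_2+c_3q_2q_3)+c_1q_2^2q_1.$$
\end{remark}

\section{Macdonald symmetric functions}

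Let $a,b,c\in K$, where $c\neq0$ and neither $a$ nor $b$ is a root of unity. Put $\ep_n=c^{-n}(b^n-1)/(1-a^n)$, and consider the vertex operator
$$X(z)=\exp\Big(\sum_{n\geq1}\frac{(1-a^n)c^n}{n}h_{-n}z^n\Big)\exp\Big(\sum_{n\geq1}\frac{1-a^n}{n}h_nz^{-n}\Big)=\sum_nX_nz^{-n}$$
on $\Lambda(\ep)$. The two opposite inequalities of Section 3 are now replaced by two weights on $\mathbb Z$:
$$d_i=\begin{cases}1-a,&i>0,\\ 1,&i=0,\\ 0,&i<0,\end{cases}
\qquad\qquad
d'_i=\begin{cases}0,&i>0,\\ a,&i=0,\\ a-1,&i<0.\end{cases}$$
Their difference $d_i-d'_i=1-a$ does not depend on $i$.

\begin{theorem}\label{T:operator}
The operator $X_0$ is self-adjoint. For a partition $\la$ of length $s$,
\begin{equation}\label{E:X0}
X_0.q^\ep_\la=q^\ep_\la+(1-a)\sum_{k=1}^s\sum_{|\al|=|\la|}(b^{\al_k}-1)\,q^\ep_\al\prod_{j<k}d'_{\la_j-\al_j}\prod_{j>k}d_{\la_j-\al_j},
\end{equation}
where $\al\in\N^s$. Consequently $X_0.q^\ep_\la$ is a linear combination of the $q^\ep_\mu$ with $\mu\geq\la$, and the coefficient of $q^\ep_\la$ is
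$$e_\la=1+(1-a)\sum_{k=1}^s(b^{\la_k}-1)a^{k-1}.$$
\end{theorem}

\begin{proof}
From $h_n^*=h_{-n}$ we get $X(z)^*=X(c^{-1}z^{-1})$, and so $X_0^*=X_0$.

The first exponential in $X(z)$ is multiplication by $Y(bz)/Y(z)$. Write this series as $\sum_{i\geq0}R_iz^i$. Then $R_0=1$ and $\sum_{i\geq1}R_iq^\ep_{m-i}=(b^m-1)q^\ep_m$, so Lemma \ref{L:line} applies with $c_m=b^m-1$.

By Taylor's formula, the second exponential is the algebra homomorphism $p_m\mapsto p_m+(1-a^m)\ep_mz^{-m}$. It multiplies $Y(w)$ by
$$\frac{1-aw/z}{1-w/z}=\sum_id_i(w/z)^i,$$
and thus sends $q^\ep_m$ to $\sum_id_iq^\ep_{m-i}z^{-i}$. With $n=|\la|$ it follows, as in \cite{CJ2}, that
$$X_0.q^\ep_\la=q^\ep_\la+\sum_{|\be|<n}R_{n-|\be|}\,q^\ep_\be\prod_{j=1}^sd_{\la_j-\be_j}.$$

Let $S_k$ be the last sum with $d$ replaced by $d'$ in the first $k$ factors. Then $S_s=0$, since $|\be|<n$ forces $\be_j<\la_j$ for some $j$. In $S_{k-1}-S_k$ the $k$th factor is the constant $1-a$. By Lemma \ref{L:line}, this difference is the $k$th summand of (\ref{E:X0}), including the factor $1-a$. Adding over $k$ proves (\ref{E:X0}).

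A non-zero term in the $k$th summand has $\al_j\geq\la_j$ for $j<k$ and $\al_j\leq\la_j$ for $j>k$. By Lemma \ref{L:dominance}, $[\al]\geq\la$, with equality only for $\al=\la$. For $\al=\la$ the product of the weights is $a^{k-1}$, which gives $e_\la$.
\end{proof}

The construction of Macdonald functions now concludes in the usual way.

\begin{corollary}
Suppose that $a$ and $b$ are algebraically independent over $\mathbb Q$. For each partition $\la$, the operator $X_0$ has a unique eigenvector of the form $Q_\la=q^\ep_\la+\sum_{\mu>\la}C_{\la\mu}q^\ep_\mu$. Its eigenvalue is $e_\la$, and the $Q_\la$ form an orthogonal basis of $\Lambda(\ep)$.
\end{corollary}

\begin{proof}
The polynomial $(e_\la-1)/(1-a)$ in $a,b$ determines $\la$, so the $e_\la$ are distinct. Let $V$ be the span of the $q^\ep_\mu$ with $\mu>\la$. By Theorem \ref{T:operator}, an eigenvector in $q^\ep_\la+V$ must have eigenvalue $e_\la$. Moreover $(X_0-e_\la).q^\ep_\la\in V$, and $X_0-e_\la$ acts on $V$ by a triangular matrix with non-zero diagonal. This gives existence and uniqueness. The $Q_\la$ form a basis by unitriangularity. They are orthogonal because $X_0$ is self-adjoint and their eigenvalues are distinct.
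\end{proof}

\begin{remark}\label{R:difference}
The choice $a=t^{-1}$, $b=q$, $c=t$ gives $\ep_n=(1-q^n)/(1-t^n)$, and the $Q_\la$ are then the Macdonald functions $Q_\la(q,t)$. The right side of (\ref{E:X0}) is the coefficient of $w_1^{\la_1}\cdots w_s^{\la_s}$ in
$$\Big(1+(1-a)\sum_{k=1}^s\prod_{j\neq k}\frac{w_k-aw_j}{w_k-w_j}\,(T_k-1)\Big)Y(w_1)\cdots Y(w_s),$$
where $T_k$ replaces $w_k$ by $bw_k$ and the fractions are expanded in powers of $w_j/w_i$ with $i<j$. So (\ref{E:X0}) is the coefficientwise form of the known relation between $X_0$ and Macdonald's difference operator \cite{M,S1,S2}, and we do not claim the formula itself as new. The telescoping sum reaches it without partial fractions or a choice of expansion.
\end{remark}

\subsection{Example: two rows}

For $\la=(m,n)$ and $\al=(m+r,n-r)$ with $r\geq1$, the summands $k=1$ and $k=2$ of (\ref{E:X0}) carry the opposite weights $d_r=1-a$ and $d'_{-r}=a-1$. Therefore
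$$X_0.q^\ep_{(m,n)}=e_{(m,n)}q^\ep_{(m,n)}+(1-a)^2\sum_{r=1}^n(b^{m+r}-b^{n-r})\,q^\ep_{m+r}q^\ep_{n-r}.$$
This is the identity from which the Jing--J\'ozefiak formula \cite{JJ} is derived in \cite[\S4.1]{CJ2}.

\end{document}
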